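\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mlp}{\textsc{Minimum Latency}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\cost}{cost}
\newenvironment{claim}{\begin{quote}\emph{Claim.} }{\hfill$\diamond$\end{quote}}
\newcommand{\claimproof}{\par\emph{Proof of claim.} }

\title{A Subexponential Exact Algorithm for Euclidean Minimum Latency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \mlp{} problem, or traveling repairman problem, asks for a route through $n$ points that minimizes the sum of the arrival times. Euclidean TSP has had exact algorithms with running time $n^{O(n^{1-1/d})}$ since the 1990s. For \mlp, to our knowledge, no running time of the form $2^{O(n^{1-\varepsilon})}$ was known even in the plane. We solve \mlp{} in $\R^d$, for every fixed $d\ge2$, in $n^{O(n^{1-1/d})}$ time and polynomial space. The exponent $1-1/d$ cannot be lowered unless the Satisfiability Hypothesis fails. The algorithm works in every metric of doubling dimension $d$, a setting in which the same hypothesis rules out such an algorithm for TSP.
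\end{abstract}

\section{Introduction}

\mlp{} is the counterpart of the Traveling Salesman Problem (TSP) in which the customers' time is minimized instead of the traveler's. The input is a set $P$ of $n$ points in a metric space, one of which is the starting point. A \emph{tour} is an ordering $p_1,\dots,p_n$ of $P$ that begins at the starting point, and the \emph{latency} $t_j$ of $p_j$ is the length of the path $p_1p_2\cdots p_j$. The goal is to minimize
\begin{equation}\label{eq:obj}
\sum_{j=1}^n t_j\;=\;\sum_{j=2}^n (n-j+1)\,|p_{j-1}p_j| .
\end{equation}
The problem is solvable in polynomial time on a line~\cite{Afrati}, but it is NP-hard in general~\cite{SG}, and even on edge-weighted trees~\cite{Sitters02}.

Approximation algorithms for \mlp{} have followed those for TSP, each time with a considerable delay. Blum \emph{et al.}~\cite{Blum} gave the first constant-factor approximation for general metrics, and a series of improvements brought the factor to $3.59$~\cite{CGRT}. For points in $\R^d$, Arora and Karakostas~\cite{AK} gave a quasi-polynomial-time approximation scheme. Sitters~\cite{Sitters21} later obtained a PTAS in the plane.

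For exact algorithms the two problems have not kept pace. Euclidean TSP was solved in $n^{O(\sqrt n)}$ time in the plane by Kann~\cite{Kann} and by Hwang, Chang and Lee~\cite{HCL}, and in $n^{O(n^{1-1/d})}$ time in $\R^d$ by Smith and Wormald~\cite{SW}. De Berg, Bodlaender, Kisfaludi-Bak and Kolay~\cite{BBKK} improved this to $2^{O(n^{1-1/d})}$. \mlp{} can be solved in $O(2^nn^2)$ time by the dynamic program of Held and Karp~\cite{HK}; see~\cite{WHZ} for practical refinements. We know of no earlier algorithm that obtains a better worst-case bound from the geometry of $\R^d$.

The recently announced refutations of the Exponential Time Hypothesis (see~\cite{MIT,Molter}) have prompted subexponential algorithms for other weighted problems~\cite{HM}. They leave open the \emph{Satisfiability Hypothesis} (SH)~\cite{StearnsHunt,MIT}, also called weak ETH~\cite{Bartlmae}: for no $\varepsilon>0$ can 3-SAT on formulas of size $M$ be solved in $2^{O(M^{1-\varepsilon})}$ time. Hamiltonian Path reduces to \mlp{} with distances $1$ and $2$, so under SH no method for general metrics can reach a running time of $2^{O(n^{1-\varepsilon})}$. This leaves the question whether such a running time is possible for Euclidean instances, and if so, with which exponent.

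\paragraph{Our contribution.}
We answer both parts of the question.

\begin{theorem}\label{thm:main}
For every fixed $d\ge2$, \mlp{} on $n$ points in $\R^d$ can be solved deterministically in $n^{O(n^{1-1/d})}$ time and polynomial space. The same holds for every norm on $\R^d$ and for every metric of doubling dimension at most $d$.
\end{theorem}

Under SH there is no $2^{O(n^{1-1/d-\varepsilon})}$ algorithm in $\R^d$ (Theorem~\ref{thm:lower}), so the exponent $1-1/d$ is the right one. Our algorithm is slower than the TSP algorithm of~\cite{BBKK} by a factor $\log n$ in the exponent, and we do not know whether this factor is needed. In doubling metrics the comparison is reversed: there TSP has no $2^{O(n^{1-\varepsilon})}$ algorithm under SH (Theorem~\ref{thm:tsp}).

We follow the approach of De Berg \emph{et al.}~\cite{BBKK}, which analyzes the edges crossing a separator one length scale at a time. Short crossing edges have their endpoints near the separator, and a \emph{distance-based separator}, found by averaging a weight function, has few points nearby. Long crossing edges are limited by the \emph{Packing Property}, which says that a region contains only $O(1)$ tour edges whose length is comparable to its diameter. This property goes back to~\cite{Kann,SW}.

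The first obstacle is that the Packing Property is false for \mlp. Take any sequence of sites in the plane with no three on a line, and replace each site by a tight cluster that has far more points than all later clusters together. An optimal tour serves the clusters in the given order, however often this makes it cross the same region. The usual proof of the Packing Property replaces two long parallel edges by two shorter ones. This reverses the part of the tour between them, which can increase the total latency by more than the exchange saves.

We prove a weaker Packing Property by playing two exchange arguments against each other. If many long edges in a ball are traversed in quick succession, then the reversals are cheap and the usual exchange pays off. If they are spread over a long time, then it pays to serve their endpoints by a single early detour. Replacing parts of a latency tour by short TSP paths is familiar from the approximation schemes~\cite{AK,Sitters21}; here we use it to constrain exact optima. The resulting bound is polynomial in $n$ instead of constant.

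The second obstacle is that this bound is not local enough for a separator that is chosen from the points alone, as in~\cite{BBKK}. It limits the number of edges of each length in a whole ball, but allows them to concentrate near its boundary. We therefore use a distance-based separator in which each point has its own distance threshold, namely the length of its longest tour edge. When the contributions of all scales are added up, the exponent is exactly $1-1/d$.

\paragraph{The model of computation.}
The algorithm reads a distance matrix. It only adds distances, multiplies them by integers up to $n$, and compares the results. For exact Euclidean distances we use the real RAM with square roots, as in~\cite{BBKK}. For an integer matrix the algorithm runs on a Turing machine, with an overhead polynomial in the input length. This covers, for instance, Euclidean distances between integer points that are rounded up to integers.

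\section{A separator theorem for Minimum Latency}\label{sec:sep}

In this section we state the Packing Property for latency tours and derive a separator theorem from it. The proof that optimal tours have this property is deferred to Section~\ref{sec:packing}.

\paragraph{Notation and terminology.}
We write $|pq|$ for the distance between $p$ and $q$; distinct points have positive distance. A \emph{ball} $\sigma$ is given by a center $c\in P$ and a radius $s>0$. It splits $P$ into $\sigma_\inn=\{p\in P: |cp|\le s\}$ and $\sigma_\out=P\setminus\sigma_\inn$. The ball $t\sigma$ has center $c$ and radius $ts$. The \emph{edges} of a tour are the pairs $e_j=p_{j-1}p_j$ for $2\le j\le n$, with \emph{tail} $p_{j-1}$ and \emph{head} $p_j$. An edge \emph{crosses} $\sigma$ if exactly one of its endpoints is in $\sigma_\inn$.

We use only the following property of the metric, for constants $d\ge2$ and $C\ge1$ that are known to the algorithm.
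\begin{quote}
(D) For every ball $\sigma$ of radius $s$ and every $\rho\ge1$, the set $\sigma_\inn$ can be partitioned into at most $C\rho^d$ sets of diameter at most $s/\rho$.
\end{quote}
Subsets of $\R^d$ satisfy (D) under any norm. So does every metric of doubling dimension at most $d$, that is, every metric in which each ball can be covered by $2^d$ balls of half the radius; here $C=4^d$ suffices. Distorting the distances of a metric by a constant factor changes only $C$. Constants hidden in the $O$-notation depend on $d$ and $C$.

Let $K=4^dC+1$ and $\delta=1-1/K$. A ball $\sigma$ is \emph{balanced} for $Q\subseteq P$ if both $Q\cap\sigma_\inn$ and $Q\cap\sigma_\out$ have at most $\delta|Q|$ points. Two exponents occur throughout:
\[
\alpha=\frac{d}{2d+1}\qquad\text{and}\qquad \gamma=\frac{d^2-d-1}{d(2d+1)} .
\]
Since $d\ge2$ we have $\gamma>0$, and a direct calculation gives
\begin{equation}\label{eq:exp}
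\alpha+\gamma=1-1/d,\qquad (d+1)\alpha-1=d\gamma .
\end{equation}
In the plane, $\alpha=2/5$ and $\gamma=1/10$.

\paragraph{Distance-based separators with individual thresholds.}
Suppose every point $q\in Q$ has a threshold $\lambda(q)\ge0$. We call $q$ \emph{close} to a ball with center $c$ and radius $R$ if $0\le R-|cq|<\lambda(q)$. The next theorem adapts the averaging argument of~\cite[Theorem~1]{BBKK} to this setting. Starting from a smallest ball that holds a constant fraction of the points is standard; see also~\cite{SW,HPM}.

\begin{theorem}\label{thm:dist}
Let $Q\subseteq P$ have $m>K$ points, with thresholds $\lambda$. There is a ball $\sigma^*$ centered in $Q$, of some radius $s$, and a value $t^*\in[1,2]$, such that $t^*\sigma^*$ is balanced for $Q$ and the number of points of $Q$ close to $t^*\sigma^*$ is at most
\begin{equation}\label{eq:sum}
\sum_{q\in Q\cap(2\sigma^*)_\inn}\min\bigl(1,\lambda(q)/s\bigr).
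\end{equation}
\end{theorem}

\begin{proof}
Among the balls that are centered in $Q$ and contain at least $m/K$ points of $Q$, let $\sigma^*$ be one of minimum radius. Its radius $s$ is positive because $m/K>1$. Let $c$ be its center.

We first show that $t\sigma^*$ is balanced for all $t\in[1,2]$. At most $m-m/K=\delta m$ points of $Q$ are outside it. By~(D), the set $(2\sigma^*)_\inn$ splits into at most $K-1$ sets of diameter at most $s/2$. By the minimality of $s$, each of them has fewer than $m/K$ points of $Q$. So at most $\delta m$ points of $Q$ are inside $t\sigma^*$.

For $q\in Q$, let $w_q(t)=1$ if $q$ is close to $t\sigma^*$ and $w_q(t)=0$ otherwise. If $|cq|>2s$, then $w_q$ vanishes on $[1,2]$. In any case $w_q(t)=1$ forces $ts\in[\,|cq|,\,|cq|+\lambda(q))$, so
\[
\int_1^2 w_q(t)\,\mathrm dt\le\min\bigl(1,\lambda(q)/s\bigr).
\]
Hence the average of $\sum_{q\in Q} w_q$ over $[1,2]$ is at most~\eqref{eq:sum}. Choose $t^*$ at which this function is at most its average.
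\end{proof}

\paragraph{A separator for latency tours.}
To bound~\eqref{eq:sum} we need to know how many tour edges of each length can meet a ball.

\begin{definition}\label{def:pp}
A tour on $P$ has the \emph{Latency Packing Property} if the following two bounds hold for every ball $\sigma$, where $s$ is the radius of $\sigma$.
\begin{itemize}
\item[(LP1)] The number of edges that have an endpoint in $\sigma_\inn$ and are longer than $s$ is $O(n^\alpha\log n)$.
\item[(LP2)] For every $\rho\ge1$, the number of edges that have an endpoint in $\sigma_\inn$ and whose length lies in $(s/\rho,\,2s/\rho]$ is $O\bigl((\rho^{d+1}n)^\alpha\bigr)$.
\end{itemize}
\end{definition}

The hidden constants are fixed to be those of Theorem~\ref{thm:pp}, which shows that every optimal tour has this property. For an optimal Euclidean TSP tour, the count in (LP2) is $O(\rho^d)$. Our bound is weaker for small $\rho$, but the two bounds agree at $\rho=n^{1/d}$, the scale that dominates the sum below.

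\begin{theorem}\label{thm:sep}
Let $T$ be a tour on $P$ with the Latency Packing Property, and let $Q\subseteq P$ have $m>K$ points. Then there is a ball $\sigma$ centered in $Q$ such that
\begin{enumerate}
\item[(i)] $\sigma$ is balanced for $Q$, and
\item[(ii)] at most $b(m)=c_0\,n^\alpha(m^\gamma+\log n)$ edges of $T$ have both endpoints in $Q$ and cross $\sigma$,
\end{enumerate}
where $c_0$ depends only on $d$ and $C$. In particular, $b(n)=O(n^{1-1/d})$.
\end{theorem}

\begin{proof}
Let $\lambda(q)$ be the length of a longest edge of $T$ incident to $q$. Apply Theorem~\ref{thm:dist}, and let $\sigma=t^*\sigma^*$, with center $c$ and radius $R$. Then (i) holds. If an edge $pq$ has $p\in Q\cap\sigma_\inn$ and $q\in\sigma_\out$, then
\[
0\le R-|cp|<|cq|-|cp|\le|pq|\le\lambda(p),
\]
so $p$ is close to $\sigma$. Every point has at most two edges. It therefore suffices to show that~\eqref{eq:sum} is $O(n^\alpha(m^\gamma+\log n))$.

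Let $s'=2s$ be the radius of $2\sigma^*$, and let $\rho_0$ be the least power of two with $\rho_0\ge m^{1/d}$. We divide the points of $Q\cap(2\sigma^*)_\inn$ into three groups.

\emph{Short: $\lambda(q)\le s'/\rho_0$.} There are at most $m$ such points, and each contributes at most $2/\rho_0$. By~\eqref{eq:exp} their total is at most $2m^{1-1/d}\le2n^\alpha m^\gamma$.

\emph{Middle: $s'/\rho_0<\lambda(q)\le s'$.} Here $\lambda(q)\in(s'/\rho,\,2s'/\rho]$ for one $\rho\in\{2,4,\dots,\rho_0\}$. By (LP2) for the ball $2\sigma^*$, there are $O((\rho^{d+1}n)^\alpha)$ such points for each $\rho$. Each contributes at most $4/\rho$. By~\eqref{eq:exp} their total is
\[
O\Bigl(n^\alpha\sum_{\rho}\rho^{(d+1)\alpha-1}\Bigr)
=O\Bigl(n^\alpha\sum_{\rho}\rho^{d\gamma}\Bigr)
=O\bigl(n^\alpha\rho_0^{d\gamma}\bigr)=O(n^\alpha m^\gamma).
\]
The sum is dominated by its last term because $\gamma>0$.

\emph{Long: $\lambda(q)>s'$.} By (LP1) there are $O(n^\alpha\log n)$ such points, and each contributes at most~$1$.
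\end{proof}

\section{An exact algorithm for Minimum Latency}\label{sec:alg}

We now turn Theorem~\ref{thm:sep} into a divide-and-conquer algorithm. By~\eqref{eq:obj}, the contribution of an edge depends on the rest of the tour only through its position. Once the crossing edges and their positions are known, the two sides of a separator can therefore be treated independently. The positions also determine how the pieces join into one tour, so we need no separate treatment of connectivity.

A \emph{block} of a set $I\subseteq\{1,\dots,n\}$ is a maximal interval of consecutive integers in $I$. The recursion solves instances of the following problem.

\begin{quote}
\textsc{Partial Latency}\\
\textbf{Input:} A set $Q\subseteq P$, a set $I\subseteq\{1,\dots,n\}$ with $|I|=|Q|$, and an injective partial map $\varphi$ from $I$ to $Q$. Positions in the domain of $\varphi$ are called \emph{pinned}. Every block of $I$ contains a pinned position.\\
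\textbf{Question:} Find a bijection $\pi\colon I\to Q$ that extends $\varphi$ and minimizes
\[
\cost(\pi)=\sum_{j:\ j-1,\,j\in I}(n-j+1)\,|\pi(j-1)\pi(j)| .
\]
\end{quote}
\mlp{} is the case in which $Q=P$, $I=\{1,\dots,n\}$, and only position $1$ is pinned, to the starting point.

Let $(Q,I,\varphi)$ be an instance with $m=|Q|>K$, and let $\sigma$ be balanced for $Q$. Put $Q_\inn=Q\cap\sigma_\inn$ and $Q_\out=Q\cap\sigma_\out$. A \emph{candidate set} is a set $S$ of at most $b(m)$ triples $(j,u,v)$ with distinct values of $j$, where $j-1,j\in I$ and $u,v\in Q$ lie on different sides of $\sigma$. Such a triple stands for the guess that the edge $e_j$ goes from $u$ to $v$.

Let $\varphi_S$ be obtained from $\varphi$ by adding the pins $j-1\mapsto u$ and $j\mapsto v$ for every triple. Cut the blocks of $I$ between $j-1$ and $j$ for every triple, and call the resulting intervals \emph{runs}. Every run contains a pinned position, because it either ends at a cut or is a whole block. We call $S$ \emph{admissible} if
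\begin{enumerate}
\item[(a)] $\varphi_S$ is a well-defined injective partial map,
\item[(b)] within each run, all pinned positions are mapped to the same side of $\sigma$, and
\item[(c)] the union $I_\inn$ of the runs whose pins are mapped into $Q_\inn$ has exactly $|Q_\inn|$ elements.
\end{enumerate}
For admissible $S$, let $I_\out=I\setminus I_\inn$, and let $\varphi_\inn$ and $\varphi_\out$ be the restrictions of $\varphi_S$ to $I_\inn$ and $I_\out$.

Two runs that meet at a cut are assigned to different sides. So the blocks of $I_\inn$ and $I_\out$ are exactly the runs, and $(Q_\inn,I_\inn,\varphi_\inn)$ and $(Q_\out,I_\out,\varphi_\out)$ are valid instances. If $\pi_\inn$ and $\pi_\out$ are feasible for them, then $\pi_\inn\cup\pi_\out$ is feasible for $(Q,I,\varphi)$, and
\begin{equation}\label{eq:glue}
\cost(\pi_\inn\cup\pi_\out)=\cost(\pi_\inn)+\cost(\pi_\out)+\sum_{(j,u,v)\in S}(n-j+1)\,|uv| .
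\end{equation}

The ball of Theorem~\ref{thm:sep} depends on the unknown tour, so we try all possibilities. Balls centered in $Q$ induce at most $m^2$ partitions of $Q$, since such a partition is determined by the center and by a farthest point of $Q$ inside the ball.

\begin{quote}
\textbf{Algorithm} \emph{Latency}$(Q,I,\varphi)$
\begin{enumerate}
\item If $|Q|\le K$, try all bijections and return a best feasible one.
\item For each partition of $Q$ induced by a balanced ball centered in $Q$, and for each admissible candidate set $S$:
\begin{enumerate}
\item compute $\pi_\inn=\emph{Latency}(Q_\inn,I_\inn,\varphi_\inn)$ and $\pi_\out=\emph{Latency}(Q_\out,I_\out,\varphi_\out)$;
\item if neither call fails, form $\pi_\inn\cup\pi_\out$ and keep it if it is the cheapest so far.
\end{enumerate}
\item Return the bijection that was kept, or report failure if there is none.
\end{enumerate}
\end{quote}

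Every bijection returned is feasible. A subproblem that results from a wrong guess may not be solved optimally, but as in~\cite{BBKK}, only the subproblems along one correct sequence of guesses matter. Fix an optimal tour $T=p_1,\dots,p_n$. An instance \emph{agrees} with $T$ if the map $\pi_T\colon j\mapsto p_j$, restricted to $I$, is feasible for it.

\begin{lemma}\label{lem:correct}
On an instance that agrees with $T$, the algorithm returns a feasible bijection of cost at most $\cost(\pi_T|_I)$.
\end{lemma}

\begin{proof}
We use induction on $m=|Q|$. The case $m\le K$ is clear. Otherwise, $T$ has the Latency Packing Property by Theorem~\ref{thm:pp}, so Theorem~\ref{thm:sep} provides a ball $\sigma$ for $T$ and $Q$. Let $S$ consist of all triples $(j,p_{j-1},p_j)$ such that $j-1,j\in I$ and $e_j$ crosses $\sigma$. These edges have both endpoints in $Q$, so $|S|\le b(m)$.

The map $\varphi_S$ is a restriction of $\pi_T$, which gives (a). Within a run, $T$ does not cross $\sigma$, which gives (b) and shows that $I_\inn=\{j\in I:p_j\in\sigma_\inn\}$. This gives (c). Hence the algorithm considers $S$, and both subproblems agree with $T$. The lemma follows from the induction hypothesis and~\eqref{eq:glue}.
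\end{proof}

The initial instance agrees with $T$, so the algorithm returns an optimal tour.

\subsection{Analysis of the running time}

\begin{lemma}\label{lem:time}
On the initial instance, the algorithm uses $n^{O(n^{1-1/d})}$ time and polynomial space.
\end{lemma}

\begin{proof}
A call with $m>K$ points examines at most $m^2$ partitions and at most $(n^3+1)^{b(m)}$ candidate sets for each. Each of these takes polynomial time and at most two recursive calls. A call at depth $i$ has at most $\delta^in$ points, so the depth is at most $h=O(\log n)$, and a call at depth $i$ makes $n^{O(b(\delta^in))}$ recursive calls. The total time is therefore $n^{O(B)}$, where
\[
B=\sum_{i=0}^{h}b(\delta^in)
=c_0\,n^{\alpha+\gamma}\sum_{i=0}^{h}\delta^{\gamma i}+O(n^\alpha\log^2n)
=O(n^{1-1/d}).
\]
The last step uses~\eqref{eq:exp} and $\gamma>0$. Partitions and candidate sets can be generated one at a time, so each level of the recursion needs only polynomial space.
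\end{proof}

Lemmas~\ref{lem:correct} and~\ref{lem:time} prove Theorem~\ref{thm:main}, given the result of the next section.

\section{The Packing Property in doubling metrics}\label{sec:packing}

Throughout this section $p_1,\dots,p_n$ is an optimal tour, with latencies $t_1,\dots,t_n$, in a metric that satisfies~(D). We start with the two exchange arguments. The first says that points in a common ball are not served too far apart in time.

\begin{lemma}[Detour]\label{lem:detour}
Let $a<j_1<\dots<j_x$ be positions such that $p_a,p_{j_1},\dots,p_{j_x}$ lie in a ball of radius $s$. Then
\[
\sum_{h=1}^x(t_{j_h}-t_a)=O\bigl(s\,x^{1-1/d}\,(n-a)\bigr).
\]
For $x=1$ we have $t_{j_1}-t_a\le4s(n-a)$.
\end{lemma}

\begin{proof}
We first recall why the $x+1$ points lie on a closed walk of length $W=O(s\,x^{1-1/d})$. By~(D) and the pigeonhole principle, among any $y\ge2$ points in the ball there are two at distance $O(s\,y^{-1/d})$. Remove one of the two, construct a closed walk on the remaining points, and reinsert the removed point at a cost of twice this distance. Summing over $y=2,\dots,x+1$ gives the bound. For $x=1$ we have $W\le4s$.

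Now follow the tour up to $p_a$, traverse the closed walk, and continue along the tour. This route reaches each $p_{j_h}$ by time $t_a+W$, and every other point $p_j$ with $j>a$ by time $t_j+W$. List the points in order of first visit. By the triangle inequality, the resulting tour reaches no point later than the route does. Its total latency exceeds the optimum by at most
\[
(n-a)W-\sum_{h=1}^x(t_{j_h}-t_a),
\]
so this quantity is nonnegative.
\end{proof}

The second says that a brief stretch of the tour is nearly a shortest path through its points.

\begin{lemma}[Window]\label{lem:window}
Let $a<a'$. Suppose that some path from $p_a$ to $p_{a'}$ through the points $p_a,\dots,p_{a'}$ has length at most $t_{a'}-t_a-\Delta$, where $\Delta\ge0$. Then
\[
(n-a'+1)\,\Delta\le(a'-a)(t_{a'}-t_a).
\]
\end{lemma}

\begin{proof}
Substitute this path for $p_a\cdots p_{a'}$ in the tour. Each of the $n-a'+1$ points $p_{a'},\dots,p_n$ is reached at least $\Delta$ earlier. Each of the $a'-a-1$ interior points of the path is reached at most $t_{a'}-t_a$ later. The other latencies do not change, and the total cannot decrease.
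\end{proof}

\begin{theorem}\label{thm:pp}
In a metric that satisfies~(D), every optimal tour for \mlp{} has the Latency Packing Property.
\end{theorem}

\begin{proof}
We prove (LP2) and then deduce (LP1). Let $\sigma$ be a ball of radius $s$, let $\rho\ge1$, and put $\ell=s/\rho$. Let $F$ be the set of tour edges that have an endpoint in $\sigma_\inn$ and length in $(\ell,2\ell]$. All endpoints of these edges lie in $(3\sigma)_\inn$.

\emph{Types.} By~(D) we can partition $(3\sigma)_\inn$ into $O(\rho^d)$ sets of diameter at most $\ell/4$. Let $A$ be one of them. The heads of the edges of $F$ with tail in $A$ lie in a ball of radius $3\ell$, so they can be partitioned into $O(1)$ sets of diameter at most $\ell/4$. In this way we assign to each edge of $F$ one of at most $N$ \emph{types}, where $N=O(\rho^d)$ is a positive integer. Two edges of the same type have tails within distance $\ell/4$ of each other, and likewise heads.

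\begin{claim}
If the subpath $p_a\cdots p_{a'}$ contains $4N$ edges of $F$, then the hypothesis of Lemma~\ref{lem:window} holds with $\Delta=N\ell$.
\claimproof
We modify the subpath repeatedly. As long as it retains more than $2N$ of these edges, three of them have the same type. Two of the three are currently traversed in the same direction, that is, both from tail to head or both from head to tail. Call them $uv$ and $u'v'$, in the order and direction of traversal. Then $|uu'|\le\ell/4$ and $|vv'|\le\ell/4$. Replace the two edges by $uu'$ and $vv'$, and reverse the part from $v$ to $u'$. The result is a path with the same points and the same ends, and it is shorter by more than $2\ell-\ell/2>\ell$. Each step removes two of the $4N$ edges, so we can perform $N$ steps.
\end{claim}

\emph{Phases.} For $r=1,2,4,\dots$, let \emph{phase} $r$ consist of the edges $e_j$ with $r\le n-j+1<2r$. A phase is a subpath of the tour with at most $r$ edges.

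\begin{claim}
The number $x$ of edges of $F$ in phase $r$ is $O\bigl((\rho^{d+1}r)^\alpha\bigr)$.
\claimproof
Suppose first that $x<16N$. Since also $x\le r$, we have $x\le(16N)^{1-\alpha}r^\alpha$. This is the desired bound, because $d(1-\alpha)=(d+1)\alpha$.

Now let $x\ge16N$. Let the edges be $e_{j_1},\dots,e_{j_x}$ with $j_1<\dots<j_x$, and put
\[
a=j_1-1,\qquad y=\lceil x/2\rceil,\qquad \Lambda=t_{j_y}-t_a .
\]
We bound $\Lambda$ from above and from below.

For the upper bound, apply Lemma~\ref{lem:detour} to $p_a,p_{j_1},\dots,p_{j_x}$ and the ball $3\sigma$. We have $n-a<2r$, and at least $x/2$ terms of the sum are at least $\Lambda$. Hence
\begin{equation}\label{eq:upper}
\Lambda=O\bigl(s\,r\,x^{-1/d}\bigr).
\end{equation}

For the lower bound, form $g=\lfloor y/(4N)\rfloor$ disjoint groups, each consisting of $4N$ successive members of the sequence $e_{j_1},\dots,e_{j_y}$. Since $y/(4N)\ge x/(8N)\ge2$, we have $g\ge x/(16N)$. Consider the subpath from the tail of the first edge of group $i$ to the head of its last edge. Let it have $k_i$ edges and length $\Lambda_i$. These subpaths are edge-disjoint, belong to phase $r$, and lie between $p_a$ and $p_{j_y}$. So $\sum_ik_i\le r$ and $\sum_i\Lambda_i\le\Lambda$.

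Each subpath ends at a position $a'$ with $n-a'+1\ge r$. The previous claim and Lemma~\ref{lem:window} therefore give $rN\ell\le k_i\Lambda_i$. By the Cauchy--Schwarz inequality,
\[
g\sqrt{rN\ell}\le\sum_{i=1}^g\sqrt{k_i\Lambda_i}\le\sqrt{r\Lambda},
\]
and so
\begin{equation}\label{eq:lower}
\Lambda\ge g^2N\ell\ge\frac{x^2\ell}{256N}.
\end{equation}
Combining~\eqref{eq:upper} and~\eqref{eq:lower} yields
\[
x^{2+1/d}=O(Nrs/\ell)=O(\rho^{d+1}r).
\]
The claim follows, since $1/(2+1/d)=\alpha$.
\end{claim}

The bounds for the phases $r\le n$ form a geometric series with sum $O((\rho^{d+1}n)^\alpha)$. This proves (LP2).

For (LP1), consider the edges with an endpoint in $\sigma_\inn$. For each $i\ge0$, those with length in $(2^is,2^{i+1}s]$ number $O(n^\alpha)$, by (LP2) for the ball $2^i\sigma$ and $\rho=1$. So $O(n^\alpha\log n)$ of them have length in $(s,4sn]$.

Finally, at most two of them are longer than $4sn$. Suppose that $e_i,e_j,e_k$ are three such edges, with $i<j<k$. Let $p_a$ be an endpoint of $e_i$ in $\sigma_\inn$, and let $p_{a'}$ be an endpoint of $e_k$ in $\sigma_\inn$. Then $a\le j-1$ and $a'\ge j$, so $t_{a'}-t_a\ge|p_{j-1}p_j|>4sn$. This contradicts the case $x=1$ of Lemma~\ref{lem:detour}.
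\end{proof}

\section{Lower bounds}\label{sec:lower}

The exponent in Theorem~\ref{thm:main} is matched by a short reduction from Hamiltonian Cycle in grid graphs. For $V\subset\mathbb Z^d$, let $G[V]$ be the graph on $V$ that joins points at distance~$1$. We use the reduction behind the lower bound of De Berg, Bodlaender, Kisfaludi-Bak, Marx and van der Zanden~\cite{BBKMZ} for these graphs. For every fixed integer $d\ge2$, it maps a 3-CNF formula of size $M$, in polynomial time, to a set $V\subset\mathbb Z^d$ of $O(M^{d/(d-1)})$ points such that $G[V]$ is Hamiltonian if and only if the formula is satisfiable.

\begin{theorem}\label{thm:lower}
Let $d\ge2$ be a fixed integer and let $\varepsilon>0$. Unless SH fails, Euclidean \mlp{} in $\R^d$ cannot be solved in $2^{O(n^{1-1/d-\varepsilon})}$ time, even for points with integer coordinates.
\end{theorem}

\begin{proof}
Let $V$ be as above, with $|V|\ge3$, and let $f_1,\dots,f_d$ be the standard basis vectors. The lexicographically smallest point $v$ of $V$ has all its neighbors among $v+f_1,\dots,v+f_d$. So every Hamiltonian cycle uses an edge $vu$ with $u=v+f_k$ for some $k\ge2$.

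For each such $u\in V$, consider the instance $P=V\cup\{z\}$ with $z=u-f_1$ and starting point $v$. The point $z$ has a smaller first coordinate than all points of $V$, so $u$ is its only neighbor in $G[P]$. Put $n=|P|$. All distances are at least $1$, so by~\eqref{eq:obj} every tour costs at least $\binom n2$, with equality exactly for the Hamiltonian paths of $G[P]$ that start at $v$. Such a path must end with the edge $uz$. It therefore exists if and only if $G[V]$ has a Hamiltonian cycle through $vu$.

Thus at most $d-1$ instances decide the formula. An algorithm as in the statement would solve 3-SAT in $2^{O(M^{1-\varepsilon d/(d-1)})}$ time, up to polynomial factors.
\end{proof}

It is remarked in~\cite{BBKK} that the Packing Property for TSP does not survive a constant distortion of the distances. The following observation shows that no other method can help there, so the last part of Theorem~\ref{thm:main} has no analogue for TSP.

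\begin{theorem}\label{thm:tsp}
Let $\varepsilon>0$. Unless SH fails, TSP cannot be solved in $2^{O(n^{1-\varepsilon})}$ time, even in metrics that embed in the real line with distortion $5/3$. Such metrics satisfy~(D) with $d=2$.
\end{theorem}

\begin{proof}
The standard reductions turn a 3-CNF formula of size $M$ into an equivalent instance $G$ of Hamiltonian Cycle that is bipartite, with sides $\{u_1,\dots,u_m\}$ and $\{v_1,\dots,v_m\}$ and $m=O(M)$. Put $L_j=4^jm$. For $i\ne j$ define
\[
|u_iu_j|=|i-j|,\qquad |v_iv_j|=L_i+L_j-2 .
\]
For all $i,j$, let $|u_iv_j|=L_j-1$ if $u_iv_j$ is an edge of $G$, and $|u_iv_j|=L_j$ otherwise.

This is a metric. The distances from $v_j$ to any two points $u_i,u_{i'}$ differ by at most $1\le|u_iu_{i'}|$. Every path from $v_i$ to $v_j$ has length at least $(L_i-1)+(L_j-1)$. The remaining triangle inequalities follow from $L_j\ge4m$. Each distance is between $1$ and $5/3$ times the distance of the images under $u_i\mapsto i$, $v_j\mapsto L_j$.

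The length of an edge is at least the sum of $L_j-1$ over its endpoints of the form $v_j$. So every TSP tour has length at least $2\sum_j(L_j-1)$. Equality holds exactly if the tour has no edge $u_iu_{i'}$ and all its edges $u_iv_j$ belong to $G$. Since the two sides have equal size, a tour without edges $u_iu_{i'}$ alternates between them. So equality is attained if and only if $G$ is Hamiltonian.
\end{proof}

\begin{remark}
In this construction a good TSP tour returns to the small cluster $\{u_1,\dots,u_m\}$ after each of its many long excursions. Lemma~\ref{lem:detour} forbids this for a latency tour, which would rather serve the whole cluster early.
\end{remark}

\section{Concluding remarks}

We have shown that optimal latency tours satisfy a weak Packing Property, and that a distance-based separator turns this property into an exact algorithm. Under SH, this determines the complexity of Euclidean \mlp{} to be $2^{n^{1-1/d\pm o(1)}}$.

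The factor $\log n$ in the exponent remains open. In~\cite{BBKK} the corresponding factor is removed by reducing the number of candidate sets of crossing edges and the number of ways to connect them. Our algorithm must also guess the position of each crossing edge in the tour. That alone accounts for $n^{\Theta(n^{1-1/d})}$ possibilities, so a running time of $2^{O(n^{1-1/d})}$ would need a further idea.

Two generalizations also remain open. If the points carry arbitrary weights, then rapidly decreasing weights can force any visiting order, and Theorem~\ref{thm:pp} has no direct analogue. If there are many repairmen, then each route satisfies the Latency Packing Property on its own, but their union need not.

\end{document}
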